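\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\P{\mathbb P}
\newcommand{\ang}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\obra}[3]{{\sc #1} {\em #2}. {#3}.}

\title[Characteristic directions and Newton polygons]{Characteristic directions in dimension two via the Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of L\'opez-Hernanz and Rosas on the existence of fixed curves or parabolic manifolds along every characteristic direction of a tangent to the identity diffeomorphism of $(\C^2,0)$. The proof runs Newton's polygon algorithm on the diffeomorphism itself. It needs no resolution of singularities, no index theorem and no earlier existence theorem for parabolic curves or domains.
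\end{abstract}

\section{Introduction}

Consider a germ $F\in\Diff(\C^2,0)$ which is tangent to the identity and has order $k+1$, so that its homogeneous expansion is
$$F=\mathrm{id}+F_{k+1}+F_{k+2}+\cdots,\qquad F_{k+1}\neq0,\quad k\ge1.$$
A point $[v]\in\P^1_\C$ is a \emph{characteristic direction} if $F_{k+1}(v)\in\C v$. These are the only directions along which an orbit can tend to the origin \cite{Hak}, and one wants to know whether all of them carry stable dynamics. When $F_{k+1}(v)\ne0$, \'Ecalle \cite{Eca} and Hakim \cite{Hak} found $k$ parabolic curves tangent to $[v]$. Abate \cite{Aba} showed that an isolated fixed point has parabolic curves along some direction, and Molino \cite{Mol} and Vivas \cite{Viv} treated several classes of directions with $F_{k+1}(v)=0$; see \cite{Lop} for a recent survey. The general case was settled by L\'opez-Hernanz and Rosas.

\begin{Theorem}[{\cite[Theorem 1]{LR}}]\label{main}
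For every tangent to the identity $F\in\Diff(\C^2,0)$ of order $k+1$ and every characteristic direction $[v]$ of $F$, one or more of the following statements is true.
\begin{enumerate}[1.]
\item Some analytic curve tangent to $[v]$ consists of fixed points of $F$.
\item $F$ has $k$ disjoint invariant sets, each of them a parabolic curve tangent to $[v]$ or a parabolic domain along $[v]$, and at least one of them a curve. Any two orbits in their union are mutually asymptotic.
\item $F$ has $k$ disjoint parabolic domains along $[v]$, each of them foliated by parabolic curves. Any two orbits in their union are mutually asymptotic.
\end{enumerate}
Hence, when the fixed point is isolated, every characteristic direction is tangent to a parabolic curve.
\end{Theorem}

The proof in \cite{LR}, the only one we know of, passes to the formal infinitesimal generator of $F$. It applies Seidenberg's resolution \cite{Sei}, the Camacho-Sad theorem \cite{CS} and a lemma of Camacho, Lins Neto and Sad \cite{CLS} to find a separatrix or a suitable saddle-node. It then quotes two substantial analytic results, the theorem of L\'opez-Hernanz, Raissy, Rib\'on and Sanz \cite{LRRS} for the separatrix and that of Vivas \cite{Viv} for the saddle-node.

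In this paper we prove Theorem~\ref{main} without any of these tools. We try to construct an invariant Puiseux series tangent to $[v]$ by Newton's method. Each step asks for a root of a polynomial $b$, and \emph{any} root will do, so the method fails only when $b$ is a non-zero constant. If it never fails, we obtain a formal invariant curve. When this curve is not fixed, a thin tube around it is either mapped into itself or expanded transversally, and in the second case a one-line operator yields an invariant graph. If the method fails, the leading part of the map has an explicit first integral $P(w)-\log u$, where $P$ is a polynomial. Its limit along the orbits is a first integral of the map, whose level sets are parabolic curves.

Several ingredients have a history. The Newton polygon was applied to differential equations by Briot and Bouquet and by Fine \cite{Fin}, and J.~Cano \cite{Can} used it to reprove the Camacho-Sad theorem. In the proof of Theorem~\ref{graph}, the cusp-shaped petals, the division into nodes and saddles and the existence of a saddle come from \cite{LRRS}. Finding a parabolic curve as a fixed point of an operator on graphs is Hakim's method \cite{Hak}; see also \cite{LRRS,LRSV}. Our operator involves a single iterate and needs no bound on derivatives, but we claim no novelty for the use of Schauder's theorem. The logarithms in the proof of Theorem~\ref{log} occur in special cases in \cite{Hak} and \cite{Mol}, and correcting an approximate first integral by summing along orbits is Fatou's classical device, also used in \cite{Viv}.

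\section{Diffeomorphisms}

We use the definitions of \cite{LR}. Let $\Omega\subset\C^2$ be a simply connected complex submanifold such that $0\in\overline\Omega\setminus\Omega$, $F(\Omega)\subset\Omega$ and $F^n\to0$ locally uniformly on $\Omega$. It is a \emph{parabolic curve} if it has dimension one and a \emph{parabolic domain} if it has dimension two. It is \emph{tangent to}, or \emph{along}, $[v]$ if all its orbits are tangent to $[v]$.

Two orbits converging to $0$ are \emph{mutually asymptotic} if their lifts to the blow-up of the origin converge to a common point, their lifts to the blow-up of that point converge again to a common point, and so on indefinitely. We will check this by means of the following criterion.

\begin{lemma}\label{rational}
Consider two orbits in $\C^2\setminus\{0\}$ converging to $0$. If every rational function on $\C^2$ has a limit in $\P^1_\C$ along each of them, and the two limits agree, then the orbits are mutually asymptotic.
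\end{lemma}

\begin{proof}
Suppose that after some blow-ups both lifts converge to a point at which there are centered coordinates $(X,Y)$ that are rational functions; this is so at the start. Let $c$ be the common limit of $Y/X$. After one more blow-up, both lifts converge to the point with centered coordinates $(X,Y/X-c)$, or $(X/Y,Y)$ if $c=\infty$. These are again rational.
\end{proof}

Apart from elementary complex analysis, we use two classical facts. The first is part of Puiseux's theorem: if $A\in\C\{x,y\}$ is non-zero and $\phi\in x\C[[x]]$ satisfies $A(x,\phi(x))=0$, then $\phi$ converges \cite[Chapter 1]{Cas}. The second is the Schauder-Tychonoff theorem: a continuous self-map of a non-empty compact convex subset of a locally convex Hausdorff space has a fixed point \cite[Theorem 5.28]{Rud}.

When a map is being iterated, $x_n,y_n,t_n,\dots$ denote the values of the functions $x,y,t,\dots$ at the $n$-th iterate of a point. We write $\ang w=1+|w|$, and $\D$ is the unit disc.

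\section{Newton polygons}

From now on we assume that $[v]=[1:0]$. A \emph{chart} is a map
$$\pi(x,y)=\left(x^d,\ \psi(x)+x^ey\right),\qquad e\ge d\ge1,\quad \psi\in x^{d+1}\C[x].$$
A \emph{model} of $F$ consists of a chart $\pi$ and a holomorphic germ at the origin
$$G=(G_1,G_2)=\left(x+x^{r+1}A(x,y),\ y+x^rB(x,y)\right)$$
such that $\pi\circ G=F\circ\pi$, $r\ge kd$, $B(0,0)=0$, and $A(0,y)$ and $B(0,y)$ do not both vanish identically. Its \emph{height} is the positive integer
$$h=\min\{\ord yA(0,y),\ \ord B(0,y)\}.$$
The chart $(x,xy)$ provides a first model, with $r=k$. Indeed, if $F_{k+1}=(f,g)$ then $A(0,y)=f(1,y)$ and $B(0,y)=g(1,y)-yf(1,y)$, and $B(0,0)=0$ because $[1:0]$ is characteristic.

\begin{proposition}\label{newton}
At least one of the following holds.
\begin{enumerate}[(a)]
\item There are a model $(\pi,G)$ and a series $\phi\in x\C[[x]]$ such that
\begin{equation}\label{inv}
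G_2(x,\phi(x))=\phi\bigl(G_1(x,\phi(x))\bigr).
\end{equation}
\item There are a chart $\pi$ with $e>d$ and a holomorphic map $G$, defined on a set $\{|u|\ang w^M<\varepsilon\}$, such that $\pi\circ G=F\circ\pi$ and $G$ is given by
\begin{equation}\label{step}
u_1=u+u^{r+1}\left[a(w)+O(u\ang w^M)\right],\qquad w_1=w+u^r\left[b+O(u\ang w^M)\right],
\end{equation}
where $r\ge kd$, $a$ is a non-zero polynomial and $b$ is a non-zero constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a model of height $h$, write $yA=\sum a_{ij}x^iy^j$ and $B=\sum b_{ij}x^iy^j$, and let $S$ be the set of pairs $(i,j)$ with $(a_{ij},b_{ij})\ne(0,0)$. The lowest point of $S$ on the line $i=0$ is $(0,h)$. If $S$ has no point with $j<h$, then $B(x,0)\equiv0$ and (a) holds with $\phi=0$. Otherwise write
$$\frac pq=\min\left\{\frac{i}{h-j}:(i,j)\in S,\ j<h\right\}>0$$
in lowest terms. Then $qi+pj\ge ph$ on $S$. Let $\alpha(w)=\sum a_{ij}w^j$ and $\beta(w)=\sum b_{ij}w^j$, where the sums run over the points at which equality holds. The exponents that occur in the pair $(\alpha,\beta)$ have the following property:
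\begin{equation}\label{exp}
\text{the largest is $h$, some other is smaller, and all are congruent modulo $q$.}
\end{equation}

Substitute $(x,y)=\sigma(u,w)=(u^q,u^pw)$ and put $\tilde r=qr+p(h-1)$. Treating separately the terms with $j\le h$ and those with $j>h$, we get
$$x^rA=u^{\tilde r}\left[\alpha(w)/w+O(u\ang w^h)\right],\qquad u^{-p}x^rB=u^{\tilde r}\left[\beta(w)+O(u\ang w^{h+1})\right]$$
whenever $|u|\ang w^{2h}$ is small. The map $\tilde G$ defined by
$$u_1=u\,(1+x^rA)^{1/q},\qquad w_1=(w+u^{-p}x^rB)(1+x^rA)^{-p/q}$$
satisfies $\sigma\circ\tilde G=G\circ\sigma$. It has the form \eqref{step}, with $\tilde r$ in place of $r$, with $M=2h$ and with the polynomials
$$a=\frac{\alpha}{qw},\qquad b=\beta-\frac pq\,\alpha.$$
The pair $(wa,b)$ is an invertible linear transform of $(\alpha,\beta)$, so it also satisfies \eqref{exp}. Moreover $\pi\circ\sigma$ is a chart with exponents $qe+p>qd$, and $\tilde r\ge kqd$.

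If $b$ is a non-zero constant, then $wa$ has degree $h$ and (b) holds. If not, $b$ has a zero $c$, and we choose $c=0$ whenever $b(0)=0$. In the coordinates $(u,w-c)$, the map $\tilde G$ and the chart $\pi\circ\sigma$ form a new model, of height
$$\tilde h=\min\{1+\ord_ca,\ \ord_cb\}.$$
If $c=0$, then $\tilde h<h$ by \eqref{exp}. If $c\ne0$, then $b(0)\ne0$, so by \eqref{exp} $b$ is a non-zero polynomial in $w^q$ of degree at most $h$ in $w$, and $\tilde h\le\ord_cb\le h/q$. Thus the height never increases, and it decreases when $q>1$.

We repeat this step. If the process stops, we are done. If it does not, then $q=1$ in all the steps that follow a certain model $(\pi,G)$. The $n$-th model $G^{(n)}$ after this one satisfies $G\circ\tau_n=\tau_n\circ G^{(n)}$, where $\tau_n(x,y)=(x,\phi_n(x)+x^{e_n}y)$, $e_n\to\infty$, and the polynomials $\phi_n$ converge formally to some $\phi\in x\C[[x]]$. Setting $y=0$ in this identity shows that $\phi_n$ satisfies \eqref{inv} modulo $x^{e_n}$. Hence $\phi$ satisfies \eqref{inv}.
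\end{proof}

\section{Proof of Theorem~\ref{main}}

An \emph{$\ell$-flower} of a map $G$ is a family of simply connected complex submanifolds $\Omega_\xi\subset\C^2$, the \emph{petals}, indexed by the $\ell$-th roots $\xi$ of a non-zero number, such that
$$G(\Omega_\xi)\subset\Omega_\xi\subset\{x\in\C^*:|\arg(x/\xi)|<\pi/\ell\}\times\C.$$
To each case of Proposition~\ref{newton} there corresponds one of the next two results, which are proved below.

\begin{theorem}\label{graph}
In case (a), suppose that $G_1(x,\phi(x))-x$ has finite order $\ell+1$. Then $G$ has an $\ell$-flower whose petals have dimension one or two, and at least one of them has dimension one. On each petal $G^n\to0$ uniformly, and along each of its orbits $y_n$ has the asymptotic expansion $\phi(x_n)$.
\end{theorem}

\begin{theorem}\label{log}
In case (b), $G$ has an $r$-flower whose petals are open sets foliated by simply connected invariant curves. On each petal $w_n\to\infty$ and $u_nw_n^j\to0$ uniformly, for every $j\ge0$.
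\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that (a) holds and $G_1(x,\phi(x))=x$. By \eqref{inv}, both $A$ and $B$ vanish on $y=\phi(x)$, so $\phi$ converges. Then $\pi(x,\phi(x))$ parametrizes a curve of fixed points of $F$ tangent to $[1:0]$, which is statement~1.

In the remaining cases $G$ has an $\ell$-flower with $\ell\ge r\ge kd$. Choose $k$ consecutive petals, including a one-dimensional one in case (a). They are disjoint and lie over an open sector $\Sigma$ of opening $2\pi k/\ell\le2\pi/d$. Since $\pi$ is injective on $\Sigma\times\C$, it maps them biholomorphically onto $k$ disjoint parabolic curves or domains of $F$, and in case (b) it maps the leaves onto parabolic curves. The slope $x^{-d}\psi(x)+x^{e-d}y$ of the point $\pi(x,y)$ tends to $0$ along the orbits: in case (a) because $y_n\to0$, and in case (b) because $e>d$ and $u_nw_n\to0$. So all the orbits are tangent to $[1:0]$.

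It remains to apply Lemma~\ref{rational}. Let $f$ and $g$ be non-zero coprime polynomials. In case (a), $f$ and $g$ have along every orbit the asymptotic expansions $f\circ\pi(x,\phi(x))$ and $g\circ\pi(x,\phi(x))$. These series are not both zero, because the ideal $(f,g)$ contains a non-zero polynomial in the first variable alone. Hence $f/g$ has a limit which depends only on the two series. In case (b), a non-zero polynomial in $(u,w)$ is equivalent along every orbit to one and the same of its monomials: among those of least degree in $u$, the one of greatest degree in $w$. Hence $f/g\sim Cu_n^iw_n^j$, where $C\ne0$ and $i,j\in\mathbb Z$ do not depend on the orbit, and this has a limit determined by $C$, $i$ and $j$. So statement~2 holds in case (a), and statement~3 in case (b).
\end{proof}

\subsection*{\emph{Formal invariant curves}}

\begin{proof}[Proof of Theorem~\ref{graph}]
After a polynomial change of the variable $x$ we may assume that
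$$G_1(x,\phi(x))=x-x^{\ell+1}/\ell+O(x^{2\ell+1}).$$
This is the usual normalization: rescale $x$, and remove the terms in $x^{\ell+i}$, for $i=2,\dots,\ell$, by conjugating successively with maps $x+cx^i$. Our petals will lie over arbitrarily narrow sectors, so they will still form a flower in the original variable.

Let $\lambda(x)$ be the $\ell$-jet of the series $\partial_y(G_2-\phi\circ G_1)(x,\phi(x))$. Since $G(0,y)=(0,y)$, we have $\lambda(0)=1$. For $N\ge2\ell$, let $\phi_N$ be the $N$-jet of $\phi$ and put $z=y-\phi_N(x)$. On any region where $z=O(x^{2\ell+1})$, Taylor's formula in $z$ and \eqref{inv} give
\begin{equation}\label{taylor}
x_1=x-x^{\ell+1}/\ell+O(x^{2\ell+1}),\qquad z_1=\left[\lambda(x)+O(x^{\ell+1})\right]z+O(x^{N+1}),
\end{equation}
with holomorphic error terms. All the estimates below refer to such regions.

\smallskip
\noindent\emph{The variable $x$.} The function $t=x^{-\ell}$ satisfies $t_1=t+1+O(1/t)$. Consider the convex set
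$$W=\left\{t:\real t>R,\ |\imag t|<(\real t)^{1/(2\ell)}\right\}.$$
If $R$ is large and $t\in W$, then $\real t_1>\real t+1/2$ and $t_1\in W$. Indeed, $\imag t$ changes by $O(1/t)$, while its bound grows by at least a constant times $|t|^{1/(2\ell)-1}$. For $\xi^\ell=1$, let $V_\xi=\{\xi t^{-1/\ell}:t\in W\}$, using the principal branch. Since $x_1/x$ is close to $1$, $x\in V_\xi$ implies $x_1\in V_\xi$. Writing $\rho=|x|$, we have $\arg t=O(\rho^{\ell-1/2})$ on $V_\xi$, and so
\begin{equation}\label{cusp}
x=\xi\rho+O(\rho^{\ell+1/2}).
\end{equation}

\smallskip
\noindent\emph{Nodes and saddles.} Put $L_\xi(\rho)=\log|\lambda(\xi\rho)|$. For an integer $j\ge0$, let $\eta=z/x^j$. By \eqref{taylor}, $\eta_1=\Lambda\eta+E$, where $\Lambda=[\lambda(x)+O(x^{\ell+1})](x/x_1)^j$ and $E$ are holomorphic. By \eqref{taylor} and \eqref{cusp}, over $V_\xi$ we have
$$\log|\Lambda|=L_\xi(\rho)+\left(j/\ell+o(1)\right)\rho^\ell,\qquad E=O(\rho^{N+1-j}).$$
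Call $\xi$ a \emph{node} if $L_\xi(\rho)/\rho^\ell\to-\infty$ as $\rho\to0^+$, and a \emph{saddle} otherwise. As $L_\xi$ is real analytic, there is $C>0$ such that $L_\xi(\rho)\ge-C\rho^\ell$ for all saddles and all small $\rho$. The product $\prod_\xi\lambda(\xi x)$ is a polynomial in $x^\ell$ equal to $1$ at $0$, so $\sum_\xi L_\xi(\rho)=O(\rho^\ell)$. Therefore there is at least one saddle.

Fix an integer $m>(C+2)\ell+1$. For fixed $j\ge m-1$ and $N\ge j+\ell$, and for $\rho$ small enough, we obtain
\begin{equation}\label{dich}
|E|<\rho^\ell\qquad\text{and}\qquad
\begin{cases}|\Lambda|\le1-\rho^\ell&\text{if $\xi$ is a node,}\\ |\Lambda|\ge1+\rho^\ell&\text{if $\xi$ is a saddle.}\end{cases}
\end{equation}

\smallskip
\noindent\emph{The petals.} Take $j=m$ and $N=m+\ell$, and take $R$ so large that all the above holds on the tubes $\{x\in V_\xi,\ |\eta|\le1\}$. If $\xi$ is a node, \eqref{dich} shows that the open set $\Omega_\xi=\{x\in V_\xi,\ |\eta|<1\}\simeq V_\xi\times\D$ is invariant.

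If $\xi$ is a saddle, let $\mathcal K$ be the set of holomorphic functions $\varphi\colon V_\xi\to\overline\D$. It is convex, and by Montel's theorem it is compact for locally uniform convergence. For $\varphi\in\mathcal K$ define
$$T\varphi(x)=\frac{\varphi(x_1)-E}{\Lambda},$$
where $x_1$, $E$ and $\Lambda$ are evaluated at the point of the tube with coordinates $x$ and $\eta=\varphi(x)$. By \eqref{dich}, $T\varphi\in\mathcal K$. If $\varphi_i\to\varphi$ in $\mathcal K$, then $T\varphi_i\to T\varphi$ pointwise, and hence in $\mathcal K$. So $T$ is continuous and has a fixed point $\varphi$. The equation $T\varphi=\varphi$ reads $\varphi(x_1)=\Lambda\varphi(x)+E=\eta_1$, which says that the graph $\Omega_\xi=\{x\in V_\xi,\ \eta=\varphi(x)\}$ is invariant.

In both cases $\Omega_\xi$ is simply connected, and $G^n\to0$ uniformly on it because $\real t_n>R+n/2$.

\smallskip
\noindent\emph{Asymptotics.} Consider an orbit in $\Omega_\xi$ and any $N\ge m+\ell$. Since $z_n=y_n-\phi_N(x_n)=O(\rho_n^m)$, the estimates above apply for large $n$. If $\xi$ is a node, take $j=N-\ell$. Then \eqref{dich} gives $|\eta_{n+1}|\le\max\{1,|\eta_n|\}$, so $\eta_n$ is bounded. If $\xi$ is a saddle, take $j=m-1$. Then $\eta_n\to0$ and $|\eta_n|\le|\eta_{n+1}|+|E_n|$. Since $\rho_n^{\ell}\sim1/n$, it follows that
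$$|\eta_n|\le\sum_{i\ge n}|E_i|=O\bigl(\rho_n^{N+1-j-\ell}\bigr).$$
In both cases $y_n-\phi_N(x_n)=O(x_n^{N-\ell})$, and $N$ is arbitrarily large.
\end{proof}

\subsection*{\emph{Logarithmic curves}}

\begin{proof}[Proof of Theorem~\ref{log}]
Let $P$ be a primitive of $a/b$; it is a polynomial of some degree $h\ge1$. Choose a left half-plane $\Pi$ containing no critical value of $P$, and let $\omega$ be a branch of $P^{-1}$ on $\Pi$. As $\zeta\to\infty$ in $\Pi$, $\omega(\zeta)$ is equivalent to a non-zero constant times $(-\zeta)^{1/h}$. Hence $a(\omega(\zeta))\sim\kappa(-\zeta)^{1-1/h}$ for some $\kappa\neq0$. Let $\xi$ be any of the $r$ solutions of $r\kappa\xi^r=-1$, and put
$$t=(\xi/u)^r,\qquad V_\xi=\left\{\xi t^{-1/r}:\real t>R,\ |\imag t|<\real t\right\},\qquad s=P(w)-\log(u/\xi),$$
using principal branches. For large $R$, the pair $(u,s)$ is a system of coordinates on the open set
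$$U=\left\{\bigl(u,\omega(s+\log(u/\xi))\bigr):u\in V_\xi,\ |s|<4\right\}.$$
Write $L=\log|\xi/u|$. On $U$ the argument of $\omega$ is $-L+O(1)$, so $|w|$ is comparable to $L^{1/h}$ and $a(w)\sim\kappa L^{1-1/h}$. In particular $u\ang w^j=O(|u|^{1/2})$ for every fixed $j$. So $G$ is defined on $U$ if $R$ is large, and \eqref{step} gives
\begin{align*}
t_1-t&=-r\xi^ra(w)+O(|u|^{1/2})=(1+o(1))\,L^{1-1/h},\\
s_1-s&=u^r\left[bP'(w)-a(w)\right]+O(|u|^{r+1/2})=O\bigl(|t|^{-1-1/(2r)}\bigr).
\end{align*}
For large $R$, the first line shows that $u_1\in V_\xi$ and $\real t_1>\real t+1/2$. Also $w_1\in\omega(\Pi)$, because $P$ varies by $o(1)$ along the segment $[w,w_1]$, which therefore stays in one component of $P^{-1}(\Pi)$. Thus an orbit remains in $U$ as long as $|s_n|<4$. Meanwhile, by the second line, $\sum|s_{n+1}-s_n|$ is at most a constant times $\sum_{n\ge0}(R+n/2)^{-1-1/(2r)}$, and so less than $1/2$ for large $R$.

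Consequently, the orbits that start in $U'=U\cap\{|s|<3\}$ never leave $U$, and $s_n$ converges uniformly on $U'$ to a holomorphic function $\Phi$ with $|\Phi-s|\le1/2$. Define
$$\Omega_\xi=\{|\Phi|<1\}\subset U'.$$
A point of $\Omega_\xi$ has $|s|<3/2$, so its image lies in $U'$ and has the same value of $\Phi$. Hence $\Omega_\xi$ and the level sets of $\Phi$ in it are invariant. For $u\in V_\xi$ and $\mu\in\D$, Rouch\'e's theorem on the circle $|s|=2$ shows that $\Phi(u,s)=\mu$ has exactly one solution $s$. So $(u,\Phi)$ is a biholomorphism from $\Omega_\xi$ onto $V_\xi\times\D$. It follows that $\Omega_\xi$ is simply connected and is foliated by the invariant curves $\{\Phi=\mu\}\simeq V_\xi$. Finally, $\real t_n>R+n/2$, so $u_n\to0$ uniformly, and the assertions about $w_n$ hold because $|w|$ is comparable to $L^{1/h}$.
\end{proof}

\begin{remark}
The results quoted in \cite{LR} contain information that is not part of Theorem~\ref{main} and that we do not reprove. The stable manifolds of \cite{LRRS} capture every orbit asymptotic to the formal curve, and on the domains of \cite{Viv} the map is conjugate to a translation.
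\end{remark}

\begin{example}
The direction $[1:0]$ is characteristic for $F=(x+xy,\ y+\frac32y^2+x^3)$, and $F_2(1,0)=0$. The first model has $A=y$ and $B=(y^2/2+x)/(1+xy)$, so $h=2$, $p/q=1/2$, $\alpha=w^2$ and $\beta=w^2/2+1$. Then $a=w/2$ and $b=1$, and case (b) occurs at the first step, with $P=w^2/4$ and chart $(u^2,u^3w)$. We obtain a domain foliated by parabolic curves on which, in the original coordinates, $y^2\sim2x^3\log x$. This is an instance of the hardest case in \cite{Mol}.
\end{example}

\end{document}
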